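\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tW}{\tilde W}
\newcommand{\CG}{\mathcal G}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title[Kazhdan--Lusztig polynomials of lower intervals]{Almost every Kazhdan--Lusztig polynomial comes from a lower interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner asked whether every Kazhdan--Lusztig polynomial $P_{u,v}$ equals $P_{e,w}$ for an element $w$ of some Coxeter group. We prove this for a set of polynomials of density one in every degree, and we show that every $P_{u,v}$ is a quotient $P_{e,w}/P_{e,w'}$. We also show that every polynomial in $q\NN[q]$ is a parabolic Kazhdan--Lusztig polynomial of a lower interval. All the groups may be taken simply laced. The proof enlarges a Coxeter diagram so that a product of Kazhdan--Lusztig basis elements becomes a single basis element. Bj\"orner's question in its full form remains open.
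\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system. The Kazhdan--Lusztig polynomials $P_{u,v}$, defined in \cite{KL79} for $u\le v$ in $W$, have constant term $1$, and their coefficients are nonnegative by the theorem of Elias and Williamson \cite{EW14}. Polo \cite{Po99} proved that there is no other restriction: every polynomial in $1+q\NN[q]$ occurs in some symmetric group. Caselli \cite{Ca04} gave a combinatorial proof.

We call a polynomial \emph{lower} if it equals $P_{e,w}$ for an element $w$ of some Coxeter group of finite rank. For a Weyl group, $P_{e,w}$ records the local intersection cohomology of a Schubert variety at its base point. Bj\"orner asked whether every Kazhdan--Lusztig polynomial is lower. The question appears in Brenti's list of open problems \cite[\S1]{Br24}, which reports no partial results. By the theorems above, it asks whether every polynomial in $1+q\NN[q]$ is lower.

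Our main result gives two sufficient conditions.

\begin{main}\label{thm:main}
Let $P=1+a_1q+\cdots+a_dq^d\in\NN[q]$. Suppose that one of the following holds:
\begin{enumerate}
\item $a_1\ge a_2\ge\cdots\ge a_d$;
\item $a_k^{1/k}\ge16\,a_{k+1}^{1/(k+1)}$ for $1\le k<d$.
\end{enumerate}
Then $P=P_{e,w}$ for an element $w$ of a simply laced Coxeter group of finite rank.
\end{main}

Condition (2) holds for most polynomials of a given degree. We obtain a generic and a stable form of a positive answer.

\begin{main}\label{thm:generic}
\leavevmode
\begin{enumerate}
\item Fix $d\ge1$. Among the $(N+1)^d$ polynomials $1+a_1q+\cdots+a_dq^d$ with integers $0\le a_k\le N$, all but $O_d(N^{d-1/d})$ are lower.
\item Every Kazhdan--Lusztig polynomial is a quotient of two lower polynomials.
\item If $a_1,\dots,a_d$ are positive integers, then $1+N(a_1q+\cdots+a_dq^d)$ is lower for every sufficiently large integer $N$.
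\end{enumerate}
\end{main}

We do not answer the question for every polynomial. In particular, we cannot decide whether $1+aq^2$ is lower for all $a$; see \S\ref{sec:remaining}. For Deodhar's parabolic polynomials $P^{K,q}_{u,v}$, no condition on the coefficients is needed.

\begin{main}\label{thm:parabolic}
Every polynomial in $q\NN[q]$ equals $P^{K,q}_{e,w}$ for some simply laced Coxeter system $(W,S)$, some $K\subseteq S$ and some $w\in W^K$. In particular, this holds for $qP_{u,v}$, for any $u\le v$ in any Coxeter group.
\end{main}

Earlier work computes $P_{e,w}$ within given families of groups. Dyer \cite{Dy88} treated universal Coxeter groups, Billey and Warrington \cite{BW01} treated the $321$-hexagon-avoiding permutations, and Woo \cite{Wo09} characterized the permutations with $P_{e,w}=1+q^h$. Here the polynomial is prescribed and the group is built for it.

There are two constructions. The first adjoins pairwise commuting nodes to a Coxeter diagram and inserts their product $c$ between two elements of the original group. Elements of this shape appear in the work of Chen--Dyer \cite{CD03} and He--Xie \cite{HX26}, where they index strata of the wonderful compactification. We show that, once there are enough new nodes, the Kazhdan--Lusztig basis element factors in the same way. This is an algebraic counterpart of a small map, as in \cite{Ze83,De90}. It follows that
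\[
\sum_{z\in W}q^{\ell(z)}P_{z,x}P_{z,y}
\]
is lower for all $x,y\in W$, and there is a similar statement relative to a finite parabolic subgroup.

The second construction glues finite Coxeter diagrams according to a graph. We multiply their longest elements in two opposite orders. The sum above then becomes a weighted count of the cliques of the graph. These counts are closed under multiplication and under the operation $(P,P')\mapsto P+P'-1$. The second operation lets us prescribe the coefficients one at a time, starting from the top degree.

In \S\ref{sec:prelim} we fix notation. The two constructions occupy \S\ref{sec:nodes} and \S\ref{sec:graph}. We prove Theorems~\ref{thm:main} and~\ref{thm:generic} in \S\ref{sec:realization}, and Theorem~\ref{thm:parabolic} in \S\ref{sec:parabolic}. Examples in low degrees are collected in \S\ref{sec:examples}.

\section{The Kazhdan--Lusztig basis}\label{sec:prelim}

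\subsection{Coxeter groups}
Our reference for Coxeter groups is \cite{BB05}. Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$ and Coxeter matrix $(m(s,s'))$. It is \emph{simply laced} if $m(s,s')\in\{2,3\}$ for $s\ne s'$. Let $\alpha_s$ be the simple roots in the geometric representation. Then $\ell(ws)>\ell(w)$ if and only if $w\alpha_s$ is positive.

For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. Let $W^J$ and ${}^JW$ be the sets of elements with no right descent, respectively no left descent, in $J$. Multiplication gives length-additive bijections $W^J\times W_J\to W$ and $W_J\times{}^JW\to W$. If $W_J$ is finite, we denote its longest element by $w_J$.

\subsection{A criterion}
The Hecke algebra of $W$ has a $\mathbb Z[q^{\pm1}]$-basis $(T_z)_{z\in W}$, with
\[
T_zT_s=\begin{cases}T_{zs}&\text{if }zs>z,\\(q-1)T_z+qT_{zs}&\text{if }zs<z.\end{cases}
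\]
The bar involution is given by $\bar q=q^{-1}$ and $\overline{T_z}=T_{z^{-1}}^{-1}$. We use the normalization
\[
C_w=\sum_{z\in W}P_{z,w}T_z,\qquad \overline{C_w}=q^{-\ell(w)}C_w,
\]
where $P_{z,w}=0$ unless $z\le w$.

Define the \emph{weight} of a monomial $q^iT_z$ to be $2i+\ell(z)$. The degree bound of \cite{KL79} says that every monomial of $C_w-T_w$ has weight less than $\ell(w)$. Right multiplication by $T_s$ raises weights by at most $2$. We will use the uniqueness of $C_w$ in the following standard form.

\begin{lemma}\label{criterion}
Suppose that $\overline H=q^{-\ell(w)}H$ and that every monomial of $H-T_w$ has weight less than $\ell(w)$. Then $H=C_w$.
\end{lemma}

\begin{proof}
Otherwise, let $fT_z$ be a nonzero term of $H-C_w$ with $\ell(z)$ maximal. Applying the bar involution gives $f(q)=q^{\ell(w)-\ell(z)}f(q^{-1})$. This is impossible, since every exponent in $f$ is less than $(\ell(w)-\ell(z))/2$.
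\end{proof}

Let $\tau(H)$ be the coefficient of $T_e$ in $H$. We have the standard identity
\begin{equation}\label{trace}
\tau(T_aT_{b^{-1}})=\delta_{a,b}\,q^{\ell(a)}.
\end{equation}

\subsection{Finite parabolic subgroups}
Suppose that $W_J$ is finite, and put $\pi_J=\sum_{z\in W_J}q^{\ell(z)}$. Then
\[
C_{w_J}=\sum_{z\in W_J}T_z,\qquad C_{w_J}^2=\pi_JC_{w_J},\qquad \overline{\pi_J}=q^{-\ell(w_J)}\pi_J.
\]
For $a,x\in W^J$, set $p^J_{a,x}=P_{aw_J,xw_J}$. Recall that $P_{z,w}=P_{z^{-1},w^{-1}}$, and that $P_{z,w}=P_{zs,w}$ when $ws<w$. Hence, for $x,y\in W^J$,
\begin{equation}\label{factor}
C_{xw_J}=\Bigl(\sum_{a\in W^J}p^J_{a,x}T_a\Bigr)C_{w_J},\qquad
C_{w_Jy^{-1}}=C_{w_J}\Bigl(\sum_{b\in W^J}p^J_{b,y}T_{b^{-1}}\Bigr).
\end{equation}

\section{Adjoining commuting nodes}\label{sec:nodes}

\subsection{The enlarged group}
Fix $(W,S)$, a subset $J\subseteq S$ with $W_J$ finite, and an integer $n\ge1$. Let $\tW$ be the Coxeter group with generators $S\sqcup\{t_1,\dots,t_n\}$, whose Coxeter matrix extends that of $W$ as follows:
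\begin{itemize}
\item $m(t_i,t_j)=2$ for $i\ne j$;
\item $m(s,t_i)=2$ for $s\in J$;
\item $m(s,t_i)=3$ for $s\in S\setminus J$.
\end{itemize}
If $W$ is simply laced, so is $\tW$. Let $E=\langle t_1,\dots,t_n\rangle$ and $c=t_1\cdots t_n$. The element $C_c=\sum_{\varepsilon\in E}T_\varepsilon$ commutes with $C_{w_J}$.

\begin{lemma}\label{normal}
The elements $g\varepsilon b^{-1}$, for $g\in W$, $\varepsilon\in E\setminus\{e\}$ and $b\in W^J$, are pairwise distinct and lie outside $W$. Moreover,
\[
\ell(g\varepsilon b^{-1})=\ell(g)+\ell(\varepsilon)+\ell(b).
\]
\end{lemma}

\begin{proof}
Since $\varepsilon\in\tW^S$, we have $\ell(\varepsilon b^{-1})=\ell(\varepsilon)+\ell(b)$, and the product $\varepsilon b^{-1}$ determines both factors. It remains to show that $\varepsilon b^{-1}\in{}^S\tW$, that is, $b\varepsilon\alpha_s$ is positive for every $s\in S$.

If $s\in J$, then $b\varepsilon\alpha_s=b\alpha_s$, which is positive because $b\in W^J$. If $s\notin J$, choose a factor $t_i$ of $\varepsilon$. The coefficient of $\alpha_{t_i}$ in $\varepsilon\alpha_s$ is $1$, and applying $b\in W$ does not change it. Thus the root $b\varepsilon\alpha_s$ is positive.
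\end{proof}

\subsection{The product formula}

\begin{theorem}\label{product}
Let $x,y\in W^J$ and suppose that $n>\ell(y)$. Put $w=xw_Jcy^{-1}\in\tW$. Then
\[
\pi_JC_w=C_{xw_J}C_cC_{w_Jy^{-1}}.
\]
Furthermore,
\begin{equation}\label{restriction}
\sum_{z\in W}P_{z,w}T_z=C_{xw_J}\sum_{b\in W^J}p^J_{b,y}T_{b^{-1}},
\end{equation}
and
\begin{equation}\label{pairing}
P_{e,w}=\sum_{a\in W^J}q^{\ell(a)}p^J_{a,x}\,p^J_{a,y}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{normal}, $\ell(w)=\ell(xw_J)+n+\ell(y)$. Put
\[
Y=\sum_{b\in W^J}p^J_{b,y}T_{b^{-1}},\qquad H=C_{xw_J}C_cY.
\]
Since $C_c$ commutes with $C_{w_J}$, equation \eqref{factor} gives
\[
C_{xw_J}C_cC_{w_Jy^{-1}}=C_{xw_J}C_{w_J}C_cY=\pi_JH.
\]
The bar involution multiplies the left side by $q^{-\ell(w)-\ell(w_J)}$. Therefore $\overline H=q^{-\ell(w)}H$.

We expand $C_c$ and apply Lemma~\ref{normal} to obtain
\begin{equation}\label{expansion}
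H=C_{xw_J}Y+\sum_{\varepsilon\in E\setminus\{e\}}\ \sum_{g\in W}\ \sum_{b\in W^J}P_{g,xw_J}\,p^J_{b,y}\,T_{g\varepsilon b^{-1}}.
\end{equation}
In the triple sum, the weight of a monomial is the sum of the weights of a monomial of $C_{xw_J}$, one of $C_c$, and one of $Y$. These are at most $\ell(xw_J)$, $n$ and $\ell(y)$, with equality only for $T_{xw_J}$, $T_c$ and $T_{y^{-1}}$. So the triple sum is $T_w$ plus monomials of weight less than $\ell(w)$.

Now let $q^iT_{b^{-1}}$ be a monomial of $Y$. Every monomial of $C_{xw_J}\,q^iT_{b^{-1}}$ has weight at most
\[
\ell(xw_J)+2i+2\ell(b)\le\ell(xw_J)+2\ell(y)<\ell(w),
\]
where the last inequality uses $n>\ell(y)$. Lemma~\ref{criterion} shows that $H=C_w$.

The first summand in \eqref{expansion} is supported on $W$, and the triple sum is supported outside $W$. This proves \eqref{restriction}. Applying $\tau$ and using \eqref{trace} and \eqref{factor}, we obtain \eqref{pairing}.
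\end{proof}

Taking $J=\emptyset$ gives an equivalent form of Bj\"orner's question.

\begin{corollary}
A polynomial is lower if and only if it equals $\sum_zq^{\ell(z)}P_{z,x}P_{z,y}$ for two elements $x,y$ of some Coxeter group.
\end{corollary}

\begin{proof}
One direction is \eqref{pairing}. For the other, take $y=e$.
\end{proof}

Up to normalization, these sums are the graded ranks of the morphism spaces between indecomposable Soergel bimodules; see \cite{So07,EW14}.

\section{Gluing along a graph}\label{sec:graph}

\subsection{The glued group}\label{sec:glued}
Let $\Gamma$ be a simple graph on $\{1,\dots,r\}$. A \emph{clique} is a set of pairwise adjacent vertices, possibly empty. For each vertex $i$, choose a finite Coxeter system $(W_i,S_i)$ and an element $s_i\in S_i$. Put
\[
J_i=S_i\setminus\{s_i\},\qquad D_i=W_i^{J_i},\qquad F_i=\sum_{a\in D_i}q^{\ell(a)}.
\]

Let $W$ be the Coxeter group with generators $S=\bigsqcup_iS_i$ and the following Coxeter matrix. It restricts to the given matrix on each $S_i$. If $i\ne j$ are \emph{not} adjacent in $\Gamma$, then $m(s_i,s_j)=3$. All other pairs of generators from different blocks commute.

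Put $J=\bigsqcup_iJ_i$. Each $J_i$ commutes with $S_j$ for $j\ne i$, so $W_J$ is finite. The groups $W_i$ and $W_j$ commute when $i$ and $j$ are adjacent.

Let $x_i$ be the longest element of $D_i$, and set
\[
x=x_1x_2\cdots x_r,\qquad y=x_r\cdots x_2x_1.
\]

\begin{lemma}\label{blocks}
The map $(a_1,\dots,a_r)\mapsto a_1\cdots a_r$ is a length-additive injection $\prod_iD_i\to W^J$. For $a\in W^J$, we have $p^J_{a,x}=1$ if $a$ lies in its image, and $p^J_{a,x}=0$ otherwise. The same statements hold for $y$, with the factors in the opposite order.
\end{lemma}

\begin{proof}
Let $u_i\in W_i$. The element $u_2\cdots u_r$ lies in $W_{S\setminus S_1}\subseteq{}^{S_1}W$. By induction, multiplication is a length-additive injection $\prod_iW_i\to W$. Write $u_i=a_iz_i$ with $a_i\in D_i$ and $z_i\in W_{J_i}$. Then
\[
u_1\cdots u_r=(a_1\cdots a_r)(z_1\cdots z_r),
\]
and the lengths add. Hence $a_1\cdots a_r\in W^J$ and $xw_J=w_{S_1}\cdots w_{S_r}$. Moreover,
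\[
C_{w_{S_1}}\cdots C_{w_{S_r}}=\sum_{u_1,\dots,u_r}T_{u_1\cdots u_r}.
\]
By Lemma~\ref{criterion}, this element is $C_{xw_J}$. The proof for $y$ is identical.
\end{proof}

\begin{lemma}\label{opposite}
Let $a_i,b_i\in D_i$. Then $a_1\cdots a_r=b_r\cdots b_1$ if and only if $a_i=b_i$ for all $i$ and $\{i\mid a_i\ne e\}$ is a clique of $\Gamma$.
\end{lemma}

\begin{proof}
The condition is sufficient, because the groups indexed by a clique commute.

For the converse, call a word in $S$ \emph{sorted} if, for each nonadjacent pair $i<j$, every occurrence of $s_i$ precedes every occurrence of $s_j$. A sorted word has no factor $s_is_js_i$ or $s_js_is_j$ for such a pair. So a braid move applied to it either takes place within one block or exchanges two commuting letters from different blocks. Both kinds of move keep the word sorted. Both also preserve, for each $i$, the element of $W_i$ represented by the subword of letters in $S_i$.

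Any two reduced words for an element are connected by braid moves \cite[Theorem~3.3.1]{BB05}. Therefore every reduced word for $a_1\cdots a_r$ is sorted, and its $S_i$-subword represents $a_i$. We apply this to the concatenation of reduced words for $b_r,\dots,b_1$, which is reduced by Lemma~\ref{blocks}. It follows that $b_i=a_i$. Every reduced word for a nonidentity element of $D_i$ ends in $s_i$. Since the concatenation is sorted, any two indices with $a_i\ne e$ are adjacent.
\end{proof}

\subsection{The clique formula}

\begin{theorem}\label{clique}
Let $\tW$ be the enlargement of $(W,S)$ associated with $J$ and an integer $n>\ell(y)$. For $w=xw_Jcy^{-1}$, we have
\begin{equation}\label{eq:clique}
P_{e,w}=\sum_{\sigma}\ \prod_{i\in\sigma}(F_i-1),
\end{equation}
where $\sigma$ runs over the cliques of $\Gamma$.
\end{theorem}

\begin{proof}
By \eqref{pairing} and Lemma~\ref{blocks}, $P_{e,w}$ is the length generating function of $D_1\cdots D_r\cap D_r\cdots D_1$. By Lemma~\ref{opposite}, an element of this intersection is specified by a clique $\sigma$ and an element of $D_i\setminus\{e\}$ for each $i\in\sigma$. Its length is the sum of their lengths.
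\end{proof}

\subsection{Sums and products}
We now take each $W_i$ of type $A_{d_i}$, with $s_i$ an end node. Then $F_i=1+q+\cdots+q^{d_i}$, and $\tW$ is simply laced. Let $\CG$ be the set of polynomials \eqref{eq:clique} obtained in this way.

\begin{proposition}\label{closure}
The set $\CG$ contains $1+q+\cdots+q^d$ for every $d\ge0$. If $P,P'\in\CG$, then $P+P'-1\in\CG$ and $PP'\in\CG$.
\end{proposition}

\begin{proof}
For the first assertion, use a graph with at most one vertex. Suppose that $P$ and $P'$ come from $\Gamma$ and $\Gamma'$. A nonempty clique of their disjoint union lies in exactly one of them, so this graph gives $P+P'-1$. If we add all edges between $\Gamma$ and $\Gamma'$, the cliques become the unions of a clique of $\Gamma$ with a clique of $\Gamma'$. This graph gives $PP'$.
\end{proof}

In particular, $1+aq\in\CG$ for every $a\in\NN$.

\section{The realization theorem}\label{sec:realization}

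\subsection{Prescribing the top coefficient}
We write $[q^k]P$ for the coefficient of $q^k$ in $P$.

\begin{lemma}\label{top}
For integers $j\ge1$ and $b\ge0$, there is a polynomial $B_{j,b}\in\CG$ of degree at most $j$ such that
\[
[q^j]B_{j,b}=b,\qquad [q^k]B_{j,b}\le j\binom jk2^kb^{k/j}\quad(1\le k<j).
\]
\end{lemma}

\begin{proof}
Take $B_{j,0}=1$. For $b\ge1$, put $M=\lfloor b^{1/j}\rfloor+1$. Then $b<M^j$ and $M\le2b^{1/j}$. Write $b=\sum_{i=0}^{j-1}c_iM^i$ with $0\le c_i<M$, and define
\[
B_{j,b}=1+\sum_{i=0}^{j-1}\Bigl((1+c_iq)(1+Mq)^i(1+q)^{j-1-i}-1\Bigr).
\]
This lies in $\CG$ by Proposition~\ref{closure}, and its coefficient of $q^j$ is $b$. Each of the $j$ products is coefficientwise at most $(1+Mq)^j$, which gives the bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{clique}, it is enough to show that $P\in\CG$.

Suppose that (1) holds, and put $a_{d+1}=0$. Then
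\[
P=1+\sum_{j=1}^d(a_j-a_{j+1})(q+\cdots+q^j),
\]
and Proposition~\ref{closure} applies.

Suppose that (2) holds. We define integers $b_d,b_{d-1},\dots,b_1$ successively by
\begin{equation}\label{recursion}
b_k=a_k-\sum_{j=k+1}^d[q^k]B_{j,b_j},
\end{equation}
and show that $0\le b_k\le a_k$. Assume this for all indices greater than $k$. Let $j=k+i\le d$ with $i\ge1$. Condition (2) gives
\[
b_j^{k/j}\le a_j^{k/j}\le16^{-ki}a_k.
\]
Both $j$ and $\binom jk=\prod_{l=1}^i\frac{k+l}{l}$ are at most $(k+1)^i\le2^{ki}$. Also $2^k\le2^{ki}$. Lemma~\ref{top} now yields
\[
[q^k]B_{j,b_j}\le8^{ki}16^{-ki}a_k=2^{-ki}a_k.
\]
Since $\sum_{i\ge1}2^{-ki}\le1$, we obtain $0\le b_k\le a_k$.

By \eqref{recursion}, we have $P=1+\sum_{j=1}^d(B_{j,b_j}-1)$. This polynomial belongs to $\CG$ by Proposition~\ref{closure}. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}
Suppose that all coefficients are at most $N$ and that condition (2) of Theorem~\ref{thm:main} fails at $k$. Then $a_k<16^kN^{k/(k+1)}$. The number of such polynomials is at most
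\[
\sum_{k=1}^{d-1}\bigl(16^kN^{k/(k+1)}+1\bigr)(N+1)^{d-1}=O_d(N^{d-1/d}).
\]
This proves (1).

For the other parts, fix $D$ and $A\ge1$. If $N$ is large enough, then
\[
N^{1/k}\ge16\,(AN)^{1/(k+1)}\qquad(1\le k<D).
\]
Thus every polynomial in $1+q\NN[q]$ of degree $D$ whose coefficients of $q,\dots,q^D$ lie in $[N,AN]$ is lower. This proves (3).

Finally, let $P$ be a Kazhdan--Lusztig polynomial of degree $d\ge1$. The polynomial $Q=1+N(q+\cdots+q^d)$ is lower by condition (1) of Theorem~\ref{thm:main}. The constant and leading coefficients of $P$ are at least $1$, so the coefficients of $q,\dots,q^{2d}$ in $PQ$ lie in $[N,P(1)N]$. Hence $PQ$ is lower for large $N$, and $P=PQ/Q$. The case $P=1$ is clear. \qed

\subsection{The remaining polynomials}\label{sec:remaining}
The polynomials in $\CG$ have no internal zeros. Formula \eqref{pairing} also gives little when the linear coefficient is zero. Indeed, if some $a\ne e$ contributes to that sum, then so does the last letter of a reduced word for $a$, and the linear coefficient is positive. So a sum \eqref{pairing} without a linear term is just the product $P_{e,xw_J}P_{e,yw_J}$.

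For such polynomials we have only a bound in terms of the rank. Its proof compares the two ends of the interval $[e,w]$, as in the work of Bj\"orner and Ekedahl \cite{BE09}.

\begin{proposition}
Suppose that exactly $r$ simple reflections lie below $w$ and that $[q]P_{e,w}=0$. Then $[q^2]P_{e,w}\le\binom r2$.
\end{proposition}

\begin{proof}
We have $0\le P_{z,w}\le P_{e,w}$ coefficientwise \cite{EW14,Pl17}. Thus $[q]P_{z,w}=0$ for all $z$. Put $L=\ell(w)$, and let $f_i$ count the elements of length $i$ in $[e,w]$. Applying the character $T_z\mapsto q^{\ell(z)}$ to $\overline{C_w}=q^{-L}C_w$ shows that $\sum_zq^{\ell(z)}P_{z,w}$ is palindromic of degree $L$. By the degree bound, comparison of coefficients gives
\[
f_{L-1}=f_1=r,\qquad f_{L-2}=f_2+[q^2]P_{e,w}.
\]
Each element of length $L-2$ in $[e,w]$ lies below exactly two coatoms. Two distinct elements of a Coxeter group cover at most two common elements \cite[Theorem~3.2]{BCM06}. Hence $f_{L-2}\le2\binom r2$. The subword property gives $f_2\ge\binom r2$, and the result follows.
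\end{proof}

In particular, Coxeter groups of bounded rank cannot realize all the polynomials $1+aq^2$ on lower intervals. We expect that $1+aq^2$ is not lower when $a$ is large, but we have no proof.

\section{Parabolic polynomials}\label{sec:parabolic}

\subsection{Deodhar's formula}
Let $K\subseteq S$ and $u,v\in W^K$. The parabolic Kazhdan--Lusztig polynomial of type $q$ satisfies
\begin{equation}\label{deodhar}
P^{K,q}_{u,v}=\sum_{z\in W_K}(-1)^{\ell(z)}P_{uz,v};
\end{equation}
see \cite{De87}. We use this alternating sum to cancel all cliques except the maximal ones.

\subsection{Proof of Theorem~\ref{thm:parabolic}}
Let $P=a_1q+\cdots+a_dq^d$ with $d\ge1$. Let $\Gamma$ be the disjoint union of $a_k$ complete graphs on $k$ vertices, for $1\le k\le d$. Number its vertices $1,\dots,r$. For $1\le j\le d$, let $A_j$ consist of the $\min(j,k)$-th vertex of each component, where $k$ is the size of that component. A clique meets every $A_j$ if and only if it is a whole component.

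Form a graph $\Gamma'$ by adding pairwise adjacent vertices $r+1,\dots,r+d$, with $r+j$ adjacent to $i\le r$ exactly when $i\notin A_j$. Apply \S\ref{sec:glued} to $\Gamma'$, with every $W_i$ of type $A_1$. Then $J=\emptyset$. Set
\[
x=s_1\cdots s_{r+d},\qquad y'=s_r\cdots s_1,\qquad K=\{s_{r+1},\dots,s_{r+d}\}.
\]
Let $w=xc(y')^{-1}$ in the enlargement with $n=r+1$. This enlargement is simply laced. For $s\in K$, we have $sy'>y'$, so Lemma~\ref{normal} applied to $w^{-1}=y'cx^{-1}$ gives $sw^{-1}>w^{-1}$. Thus $w\in\tW^K$.

For $I\subseteq\{1,\dots,d\}$, put $z_I=\prod_{j\in I}s_{r+j}$. These are the elements of $\tW_K$. By Lemma~\ref{blocks}, $C_x$ and $C_{y'}$ are the sums of the $T_a$ over all subwords $a$ of $x$ and $y'$, respectively. Equations \eqref{restriction} and \eqref{trace} give
\[
P_{z_I,w}=q^{-|I|}\,\tau\bigl(C_xC_{(y')^{-1}}T_{z_I}\bigr)
=q^{-|I|}\sum_{a\le x}\ \sum_{b\le y'}\tau\bigl(T_aT_{(z_Ib)^{-1}}\bigr).
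\]
A term is nonzero exactly when $a=z_Ib$. Here $a$ is a product of generators in increasing order, and $z_Ib$ is a product in decreasing order. By Lemma~\ref{opposite} for $\Gamma'$, we obtain
\[
P_{z_I,w}=\sum_\sigma q^{|\sigma|},
\]
where $\sigma$ runs over the cliques of $\Gamma$ that are disjoint from $A_j$ for all $j\in I$.

Now substitute this into \eqref{deodhar}. The total multiplicity of a clique $\sigma$ is
\[
\sum_{I\subseteq\{j\,\mid\,\sigma\cap A_j=\emptyset\}}(-1)^{|I|}.
\]
It equals $1$ if $\sigma$ meets every $A_j$, and $0$ otherwise. Only the components of $\Gamma$ survive, and therefore $P^{K,q}_{e,w}=P$. \qed

\section{Examples in degrees at most three}\label{sec:examples}

In this section every $W_i$ has type $A_1$, so \eqref{eq:clique} is $\sum_\sigma q^{|\sigma|}$.

\subsection{Degree one}
Let $\Gamma$ have $a$ vertices and no edges. Then
\[
w=s_1\cdots s_a\,t_1\cdots t_{a+1}\,s_1\cdots s_a,\qquad P_{e,w}=1+aq.
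\]
For $a=1$, the group $\tW$ has type $A_3$ and $w$ is the permutation $3412$. Since $\deg P_{u,v}\le1$ when $\ell(v)-\ell(u)\le4$, Bj\"orner's question has a positive answer for every interval of length at most four.

\subsection{Degree two}
If $0\le b\le\lfloor a^2/4\rfloor$, there is a bipartite graph with $a$ vertices and $b$ edges. The word above, in the group associated with this graph, gives
\[
P_{e,w}=1+aq+bq^2.
\]
The group has rank $2a+1$, and $\ell(w)=3a+1$.

\subsection{Degree three}
Let $\Gamma$ be the disjoint union of the complete tripartite graph $K_{4,4,4}$ and $40$ isolated vertices. Then
\[
P_{e,w}=(1+4q)^3+40q=1+52q+48q^2+64q^3.
\]
This polynomial is not unimodal, and it satisfies neither condition of Theorem~\ref{thm:main}.

\end{document}
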